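\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\title[Character tables of association schemes]{Character tables of association schemes based on pairs of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sQ}{\mathsf{Q}}
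\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\begin{abstract}
Every orbit of a parabolic subgroup of a finite general linear group on subspaces, or more generally on flags, carries an association scheme. The schemes based on attenuated spaces, whose character tables were computed by Kurihara, come from certain orbits of maximal parabolic subgroups. We treat all parabolic subgroups and all orbits. We show that the scheme is commutative exactly when the relative position of the two flags avoids a pattern of length three, and we compute both eigenmatrices in every commutative case. Each entry is a single product of values of one-variable polynomials belonging to Grassmann schemes and bilinear forms schemes. We also prove that all these commutative schemes are multivariate $P$- and $Q$-polynomial.
\end{abstract}

\maketitle

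\section{Introduction}
Let $W$ be a finite-dimensional vector space over the field $\mathbb{F}_q$ with $q$ elements. We fix a flag
\[0=\fe_0\subset\fe_1\subset\dots\subset\fe_t=W,\]
in which equalities are allowed, and write $G$ for its stabilizer in $GL(W)$. For a subspace $\fp$ and $1\le a\le b\le t$, put $\fp_{ab}=((\fp\cap\fe_b)+\fe_{a-1})/\fe_{a-1}$. The \emph{type} of $\fp$ is $\mathbf m=(m_1,\dots,m_t)$, where $m_a=\dim\fp_{aa}$. Put $l_a=\dim(\fe_a/\fe_{a-1})-m_a$. The subspaces of type $\mathbf m$ form a $G$-orbit $\M(\mathbf m,\mathbf l)$, and
\begin{equation}\label{eq:size}
|\M(\mathbf m,\mathbf l)|=\prod_{a}\qbinom{m_a+l_a}{m_a}\prod_{a<b}q^{l_am_b}.
\end{equation}
Here $\qbinom{n}{k}=\prod_{i=0}^{k-1}\frac{q^n-q^i}{q^k-q^i}$ for integers $n$ and $k\ge0$, and $\qbinom{n}{-1}=0$. The orbits of $G$ on pairs of points make $\M(\mathbf m,\mathbf l)$ an association scheme.

For $t=1$ this is a Grassmann scheme. For $t=2$ and $m_1=0$ it is the scheme based on an attenuated space, introduced by Wang, Guo and Li~\cite{WGL}. Kurihara~\cite{Kur} computed its eigenmatrices, and it is now known to be bivariate $P$- and $Q$-polynomial~\cite{BKZZ1,BKZZ2,BCVZZ}. For $t=2$ and arbitrary $m_1$, the spherical functions go back to Dunkl~\cite{Dun}. Zhu~\cite{Zhu} recently used them to write down the eigenmatrices of the interior shells of a Grassmann scheme, and to prove that these are trivariate $P$- and $Q$-polynomial.

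For longer flags, the closest work that we know concerns the case in which $l_am_a=0$ for all $a$. Then $\M(\mathbf m,\mathbf l)$ is a space of block matrices, and the eigenvalues are character sums over two-sided orbits of parabolic subgroups. Thiem~\cite{Thi} obtained factorized formulas for such sums, indexed by lattice points of polytopes, and we regard this case of our formula as essentially his. Watanabe~\cite{Wat} studied association schemes on the orbits of a Borel subgroup; see Remark~\ref{rem:special}.

Our purpose is to remove all these restrictions, and also to replace the subspace $\fp$ by a second flag $0=\ff_0\subset\dots\subset\ff_s=W$. The $G$-orbit $Y$ of this flag is determined by the numbers
\[M_{aj}=\dim(\fe_a\cap\ff_j)-\dim\bigl((\fe_{a-1}\cap\ff_j)+(\fe_a\cap\ff_{j-1})\bigr).\]
We prove that the association scheme on $Y$ is commutative if and only if
\begin{equation}\label{eq:pattern}
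M_{ai}M_{bj}M_{ck}=0\quad\text{whenever $a\le b\le c$ and $i>j>k$.}
\end{equation}
Whenever \eqref{eq:pattern} holds, we give both eigenmatrices as explicit products, and we prove that the scheme is multivariate $P$- and $Q$-polynomial, in up to $t(t+1)/2$ variables. In other words, we determine all Gelfand pairs $(G,G\cap G')$ with $G$ and $G'$ parabolic in $GL(W)$, together with their spherical functions.

Condition \eqref{eq:pattern} always holds for orbits of subspaces. For two complete flags it says that their relative position is a $321$-avoiding permutation. We do not compute the characters of the noncommutative schemes. For $q=2$ these include the regular actions of the unitriangular groups of degree at least three.

Section~\ref{sec:main} gives the eigenmatrices of $\M(\mathbf m,\mathbf l)$. They are derived by induction on $t$ from Lemma~\ref{lem:key}, which is proved in Section~\ref{sec:key}. Section~\ref{sec:poly} establishes the polynomial structures. In Section~\ref{sec:flags} we prove the criterion \eqref{eq:pattern}, and reduce every commutative orbit of flags to an orbit of subspaces. The character sums that we need are evaluated in Appendix~\ref{sec:formulas}.

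\section{Character tables of association schemes on orbits of subspaces}\label{sec:main}
We first fix the terminology, for which \cite{BI} is a general reference. Let a finite group act transitively on a set $X$. Its orbits $R_i$ on $X\times X$, the \emph{orbitals}, form an association scheme. Their adjacency matrices $A_i$ span the \emph{Bose--Mesner algebra}, and the \emph{intersection numbers} are given by $A_iA_j=\sum_kp^k_{ij}A_k$. The scheme is \emph{commutative} if this algebra is commutative, and \emph{symmetric} if every $A_i$ is symmetric.

A symmetric scheme is commutative, and its algebra has a basis of primitive idempotents $E_j$. The \emph{eigenmatrices} are defined by
\[A_i=\sum_jP_i(j)E_j,\qquad |X|E_j=\sum_iQ_j(i)A_i,\]
and $P$ is the \emph{character table}. If $k_i$ is the valency of $R_i$, then
\begin{equation}\label{eq:PQ}
P_i(j)/k_i=Q_j(i)/\rank E_j.
\end{equation}
The \emph{Krein numbers} are given by $Q_iQ_j=\sum_kq^k_{ij}Q_k$, an identity between functions on the set of relations.

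Two classical schemes supply the factors in our formulas. Write $\alpha\wedge\beta=\min\{\alpha,\beta\}$, and let $0\le k,x\le\alpha\wedge\beta$. The Grassmann scheme of $\alpha$-dimensional subspaces of $\mathbb F_q^{\alpha+\beta}$ has $P_k(x)=\sE_k(\alpha,\beta;x)$ and $Q_k(x)=\sQ_k(\alpha,\beta;x)$, where
\begin{align*}
\sE_k(\alpha,\beta;x)&=\sum_{j=0}^k(-1)^{k-j}q^{jx+\binom{k-j}{2}}\qbinom{\alpha-j}{k-j}\qbinom{\alpha-x}{j}\qbinom{\beta+j-x}{j},\\
\sQ_k(\alpha,\beta;x)&=\frac{\qbinom{\alpha+\beta}{k}-\qbinom{\alpha+\beta}{k-1}}{q^{x^2}\qbinom{\alpha}{x}\qbinom{\beta}{x}}\,\sE_x(\alpha,\beta;k).
\end{align*}
Moreover $\sQ_k$ is a polynomial of degree exactly $k$ in $q^{-x}$; see \cite{Del1,Del2}. The bilinear forms scheme on $\alpha\times\beta$ matrices has $P_k(x)=Q_k(x)=\sK_k(\alpha,\beta;x)$, where
\begin{equation}\label{eq:K}
\sK_k(\alpha,\beta;x)=\sum_{j=0}^k(-1)^{k-j}q^{j\beta+\binom{k-j}{2}}\qbinom{\alpha-j}{k-j}\qbinom{\alpha-x}{j};
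\end{equation}
see \cite{Del3}. \emph{We define all three symbols to be zero unless $0\le k,x\le\alpha\wedge\beta$.}

From now on let $X=\M(\mathbf m,\mathbf l)$. The elements of $I=\{(a,b)\mid1\le a\le b\le t\}$ are called \emph{cells}, and $(c,d)$ lies \emph{inside} $(a,b)$ if $a\le c\le d\le b$. Put
\[\D=\Bigl\{\lambda\in\mathbb Z_{\ge0}^I\Bigm|\sum_{d\ge a}\lambda_{ad}\le l_a\text{ for all }a,\quad\sum_{c\le b}\lambda_{cb}\le m_b\text{ for all }b\Bigr\}.\]
Let $|\lambda|_{ab}$ be the sum of the entries of $\lambda$ in the cells inside $(a,b)$. These sums determine $\lambda$. For $\fp,\fq\in X$, let
\[\partial_{ab}(\fp,\fq)=\dim\fp_{ab}-\dim(\fp_{ab}\cap\fq_{ab})\]
be the Grassmann distance between $\fp_{ab}$ and $\fq_{ab}$. We define
\[R_\lambda=\{(\fp,\fq)\in X\times X\mid\partial_{ab}(\fp,\fq)=|\lambda|_{ab}\text{ for all }(a,b)\in I\}.\]

A basis $B$ is \emph{adapted} to the flag if every $\fe_a$ is spanned by a subset of $B$. The \emph{level} $\sigma(v)$ of $v\in B$ is the least $a$ with $v\in\fe_a$. Suppose that $B=B_1\sqcup B_2$, where $B_1$ has $m_a$ and $B_2$ has $l_a$ vectors of level $a$. A \emph{matching of shape $\lambda$} is a linear map $\theta$ which, for each cell $(a,b)$, sends $\lambda_{ab}$ vectors of $B_1$ of level $b$ to vectors of $B_2$ of level $a$. All these images are required to be distinct, and $\theta$ kills the remaining vectors of $B$. Such a matching exists exactly when $\lambda\in\D$, and then $1+\theta\in G$.

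The next proposition is a case of the orbit classification in \cite{MWZ}. We give the short proof.

\begin{prop}\label{prop:orbitals}
The orbitals of $G$ on $X$ are the $R_\lambda$ with $\lambda\in\D$. If $\fp=\langle B_1\rangle$ and $\theta$ is a matching of shape $\lambda$, then $(\fp,(1+\theta)\fp)\in R_\lambda$. The association scheme on $X$ is symmetric.
\end{prop}
\begin{proof}
The space $((1+\theta)\fp)_{ab}$ is the graph of the map $\fp_{ab}\to\langle B_2\rangle_{ab}$ induced by $\theta$. This map has rank $|\lambda|_{ab}$, which proves the second assertion.

Now take any $\fp,\fq\in X$. Two subspaces of equal dimension have a common complement. Lift a common complement of $\fp_{aa}$ and $\fq_{aa}$ in $\fe_a/\fe_{a-1}$ isomorphically to $\fc_a\subset\fe_a$, and put $\fc=\bigoplus_a\fc_a$. By induction on $b$,
\[\fe_b=(\fp\cap\fe_b)\oplus(\fc_1\oplus\dots\oplus\fc_b)=(\fq\cap\fe_b)\oplus(\fc_1\oplus\dots\oplus\fc_b).\]
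Hence $\fq$ is the graph of a linear map $\theta:\fp\to\fc$ with $\theta(\fp\cap\fe_b)\subset\fe_b$ for all $b$. Triangular row and column operations reduce any matrix to a partial permutation matrix. So there are adapted bases $B_1$ of $\fp$ and $B_2$ of $\fc$ for which $\theta$, extended by zero on $\fc$, is a matching. If two pairs lie in the same $R_\lambda$, their matchings have the same shape, and a bijection between their bases gives an element of $G$ carrying one pair to the other. Finally, $R_\lambda$ is symmetric because every $\partial_{ab}$ is.
\end{proof}

Think of $\lambda,\mu\in\mathbb Z_{\ge0}^I$ as upper triangular matrices. For a cell $(a,b)$ we use the partial row and column sums
\[\lambda^{\downarrow}_{ab}=\sum_{a<c\le b}\lambda_{cb},\quad
\lambda^{\leftarrow}_{ab}=\sum_{a\le d<b}\lambda_{ad},\quad
\mu^{\uparrow}_{ab}=\sum_{c<a}\mu_{cb},\quad
\mu^{\rightarrow}_{ab}=\sum_{d>b}\mu_{ad},\]
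and the following numbers, which depend on $\lambda$ and $\mu$:
\begin{align*}
\alpha_{ab}&=m_b-\lambda^{\downarrow}_{ab}-\mu^{\uparrow}_{ab},&
\beta_{ab}&=l_a-\lambda^{\leftarrow}_{ab}-\mu^{\rightarrow}_{ab},\\
e_{ab}&=l_a\lambda^{\downarrow}_{ab}+\alpha_{ab}\lambda^{\leftarrow}_{ab},&
e^*_{ab}&=l_a\mu^{\uparrow}_{ab}+\alpha_{ab}\mu^{\rightarrow}_{ab}.
\end{align*}
Note that $e_{aa}=0$, and that $\alpha_{aa}$ and $\beta_{aa}$ do not depend on $\lambda$.

The induction uses a second description of $X$. The coordinates and characters below are those of \cite{Dun,Kur} for $t=2$. Let $t\ge2$, put $\fe=\fe_1$, and choose a complement $V$ of $\fe$ in $W$. Give $V$ the flag $V_b=V\cap\fe_b$, and let $X'$ be the set of subspaces of $V$ of type $(m_2,\dots,m_t)$. Write $L(U,U')$ for the space of linear maps $U\to U'$, and $\qbinom{U}{m}$ for the set of $m$-dimensional subspaces of $U$. The points of $X$ correspond bijectively to the triples
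\[(\fu,\fx,\xi),\qquad\fu\in\qbinom{\fe}{m_1},\quad\fx\in X',\quad\xi\in L(\fx,\fe/\fu),\]
by $\fp=\{w+x\mid x\in\fx,\ w\in\xi(x)\}$. This also proves \eqref{eq:size}.

Fix a nontrivial additive character $\chi$ of $\mathbb F_q$. For $f\in L(\fe,V)$, let $X_f$ be the set of pairs $(\fu,\fx)$ as above with $\fu\subset\ker f$ and $\im f\subset\fx$. For $\fp=(\fu,\fx,\xi)$ and $\varphi\in\mathbb C^{X_f}$, put
\[\langle f,\fp\rangle=\chi(\tr(f\circ\xi)),\qquad(\iota_f\varphi)(\fp)=\langle f,\fp\rangle\,\varphi(\fu,\fx)\]
if $(\fu,\fx)\in X_f$, and let both be zero otherwise. By the \emph{type of $f$} we mean the type of $\im f$ in $V$. Let $\lambda'=(\lambda_{ab})_{a\ge2}$ denote $\lambda$ with its first row deleted.

\begin{lem}\label{lem:key}
Let $t\ge2$ and $\lambda\in\D$, and let $\mu_{12},\dots,\mu_{1t}$ be nonnegative integers.
\begin{enumerate}
\item If $f$ has type $(\mu_{12},\dots,\mu_{1t})$, then $(\fu,\fx)\mapsto(\fu,\fx/\im f)$ identifies $X_f$ with
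\[\qbinom{\ker f}{m_1}\times\M\bigl((m_b-\mu_{1b})_{b\ge2},(l_b)_{b\ge2}\bigr).\]
The second factor is formed in $V/\im f$ with the image flag, and is empty if some $\mu_{1b}>m_b$. Passing to $V/\im f$ preserves every $\partial_{ab}$ with $a\ge2$.
\item The maps $q^{-l_1(m_2+\dots+m_t)/2}\iota_f$, $f\in L(\fe,V)$, are isometric embeddings, and $\mathbb C^X$ is the orthogonal direct sum of their images.
\item If $f$ has type $(\mu_{12},\dots,\mu_{1t})$, then
\[A_\lambda\,\iota_f=\prod_{b=2}^tq^{e_{1b}}\sK_{\lambda_{1b}}(\alpha_{1b},\beta_{1b};\mu_{1b})\cdot\iota_f\,(A_{\lambda_{11}}\otimes A_{\lambda'}).\]
Here $A_{\lambda_{11}}$ and $A_{\lambda'}$ are adjacency matrices of the two factors in {\rm(1)}, taken to be zero if the relation is empty.
\item If $(\fp,\fq)\in R_\lambda$, then, summing over all $f$ of type $(\mu_{12},\dots,\mu_{1t})$,
\[\sum_f\langle f,\fp\rangle\overline{\langle f,\fq\rangle}=\prod_{b=2}^tq^{e^*_{1b}}\sK_{\mu_{1b}}(\alpha_{1b},\beta_{1b};\lambda_{1b}).\]
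\end{enumerate}
\end{lem}

The proof is postponed to Section~\ref{sec:key}. The lemma yields the eigenmatrices.

\begin{thm}\label{thm:main}
For every $t$, $\mathbf m$ and $\mathbf l$, the primitive idempotents of the association scheme on $\M(\mathbf m,\mathbf l)$ can be indexed by $\D$, with $E_0$ the projection onto the constants, so that for all $\lambda,\mu\in\D$
\begin{align}
P_\lambda(\mu)&=\prod_{a=1}^t\sE_{\lambda_{aa}}(\alpha_{aa},\beta_{aa};\mu_{aa})\prod_{a<b}q^{e_{ab}}\sK_{\lambda_{ab}}(\alpha_{ab},\beta_{ab};\mu_{ab}),\label{eq:P}\\
Q_\mu(\lambda)&=\prod_{a=1}^t\frac{\qbinom{m_a+l_a}{m_a}}{\qbinom{\alpha_{aa}+\beta_{aa}}{\alpha_{aa}}}\sQ_{\mu_{aa}}(\alpha_{aa},\beta_{aa};\lambda_{aa})\prod_{a<b}q^{e^*_{ab}}\sK_{\mu_{ab}}(\alpha_{ab},\beta_{ab};\lambda_{ab}).\label{eq:Q}
\end{align}
\end{thm}
\begin{proof}
We make two preliminary observations. First, if $\lambda\in\mathbb Z_{\ge0}^I\setminus\D$, then $\lambda_{1b}>\alpha_{1b}$ for some $b$, or $\lambda_{at}>\beta_{at}$ for some $a$. Thus the right side of \eqref{eq:P} is zero, in agreement with $A_\lambda=0$. Second, by \eqref{eq:size}, formula \eqref{eq:Q} says that the entries of $E_\mu$ on $R_\lambda$ equal
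\begin{equation}\label{eq:entry}
\prod_a\frac{\sQ_{\mu_{aa}}(\alpha_{aa},\beta_{aa};\lambda_{aa})}{\qbinom{\alpha_{aa}+\beta_{aa}}{\alpha_{aa}}}\prod_{a<b}q^{e^*_{ab}-l_am_b}\sK_{\mu_{ab}}(\alpha_{ab},\beta_{ab};\lambda_{ab}).
\end{equation}

We use induction on $t$. The case $t=1$ is the Grassmann scheme, so let $t\ge2$. Let $f$ have type $(\mu_{12},\dots,\mu_{1t})$. By Lemma~\ref{lem:key}~(1), the set $X_f$ is nonempty if and only if $\mu^{\rightarrow}_{11}\le l_1$ and $\mu_{1b}\le m_b$ for all $b\ge2$. Every tuple satisfying these inequalities is the type of some $f$.

Suppose that $X_f$ is nonempty. Since $\dim\ker f=\alpha_{11}+\beta_{11}$, the first factor of $X_f$ has primitive idempotents $E_{\mu_{11}}$ with $0\le\mu_{11}\le m_1\wedge(l_1-\mu^{\rightarrow}_{11})$. By induction, the second factor has primitive idempotents $E_{\mu'}$, where $\mu'$ has row sums at most $l_a$ and column sums at most $m_b-\mu_{1b}$. Taken together, these conditions say exactly that $\mu\in\D$. For $\mu\in\D$ put
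\[\mathcal V_\mu=\bigoplus_f\iota_f\bigl(\im(E_{\mu_{11}}\otimes E_{\mu'})\bigr),\]
where $f$ runs over the maps of type $(\mu_{12},\dots,\mu_{1t})$. These spaces are nonzero, and $\mathcal V_0$ consists of the constants. By Lemma~\ref{lem:key}~(2), $\mathbb C^X$ is their orthogonal direct sum.

For $a\ge2$, the numbers $\alpha_{ab}$, $\beta_{ab}$, $e_{ab}$ and $e^*_{ab}-l_am_b$ do not change when we delete the first rows of $\lambda,\mu$ and replace each $m_b$ by $m_b-\mu_{1b}$. Hence Lemma~\ref{lem:key}~(3) and the induction hypothesis show that $A_\lambda$ acts on $\mathcal V_\mu$ as the scalar \eqref{eq:P}. The Bose--Mesner algebra therefore lies in the span of the orthogonal projections $E_\mu$ onto the $\mathcal V_\mu$. Both spaces have dimension $|\D|$, so the $E_\mu$ are the primitive idempotents.

Let $\fp=(\fu,\fx,\xi)$ and $\fq=(\fv,\fy,\eta)$, with $(\fp,\fq)\in R_\lambda$. By Lemma~\ref{lem:key}~(2),
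\[E_\mu(\fp,\fq)=q^{-l_1(m_2+\dots+m_t)}\sum_f\langle f,\fp\rangle\overline{\langle f,\fq\rangle}\,E_{\mu_{11}}(\fu,\fv)\,E_{\mu'}(\fx/\im f,\fy/\im f),\]
where only those $f$ with $\langle f,\fp\rangle\overline{\langle f,\fq\rangle}\ne0$ contribute. For each of them, Lemma~\ref{lem:key}~(1) and induction identify the last two factors with the factors of \eqref{eq:entry} for the cell $(1,1)$ and for the cells with $a\ge2$. They are thus independent of $f$. Lemma~\ref{lem:key}~(4) supplies the remaining factors of \eqref{eq:entry}.
\end{proof}

\begin{rem}\label{rem:special}
Take $t=2$, $\mathbf m=(0,m)$ and $\mathbf l=(l,n-m)$. With $(\lambda_{22},\lambda_{12})=(i,j)$ and $(\mu_{12},\mu_{22})=(s,r-s)$, Theorem~\ref{thm:main} becomes \cite[Theorem~2.3]{Kur}.

For a complete flag, $\D$ is the set of rook placements on a Ferrers board. In \cite[Section~3]{Wat} the orbitals are instead indexed by the antichains of this board, but the relations defined there are in general unions of orbitals. For example, identify the open cell of $2$-dimensional subspaces of $\mathbb F_q^4$ with the set of $2\times2$ matrices. One relation of \cite{Wat} consists of all pairs that differ in a certain corner entry. On it the rank of the difference, which is $G$-invariant, takes both values $1$ and $2$. This cell has seven orbitals and six antichains.
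\end{rem}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}
We begin by expressing the relations in terms of triples. Let $\fp=(\fu,\fx,\xi)$ and $\fq=(\fv,\fy,\eta)$. Put
\[\fz=\fx\cap\fy,\qquad\fz_b=\fz\cap V_b,\qquad U=\fe/(\fu+\fv).\]
Restriction and projection turn $\xi$ and $\eta$ into maps $\bar\xi,\bar\eta\in L(\fz,U)$. Put $\zeta=\bar\xi-\bar\eta$.

\begin{lem}\label{lem:triples}
For $\lambda\in\D$, we have $(\fp,\fq)\in R_\lambda$ if and only if
\begin{enumerate}
\item[(i)] $\dim(\fu\cap\fv)=m_1-\lambda_{11}$,
\item[(ii)] $(\fx,\fy)\in R_{\lambda'}$, and
\item[(iii)] $\rank\zeta|_{\fz_b}-\rank\zeta|_{\fz_{b-1}}=\lambda_{1b}$ for $2\le b\le t$.
\end{enumerate}
If {\rm(i)} and {\rm(ii)} hold, then $\dim U=l_1-\lambda_{11}$, and $\dim(\fz_b/\fz_{b-1})=m_b-\lambda^{\downarrow}_{1b}=\alpha_{1b}$ for $2\le b\le t$.
\end{lem}
\begin{proof}
For $a\ge2$ the space $\fp_{ab}$ depends only on $\fp+\fe=\fe\oplus\fx$, so $\partial_{ab}(\fp,\fq)=\partial_{ab}(\fx,\fy)$. For $x\in\fz$, the cosets $\xi(x)$ and $\eta(x)$ meet if and only if $\zeta(x)=0$, and then they meet in a coset of $\fu\cap\fv$. Therefore
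\[\dim(\fp\cap\fq\cap\fe_b)=\dim(\fu\cap\fv)+\dim\fz_b-\rank\zeta|_{\fz_b}.\]
For $b\ge2$ this reads $\partial_{1b}=\partial_{11}+\partial_{2b}+\rank\zeta|_{\fz_b}$, and the equivalence follows. The last assertion follows from (i) and from $\dim\fz_b=m_2+\dots+m_b-|\lambda|_{2b}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
(1) Put $\mathfrak i=\im f$. If $\mathfrak i\subset\fx$, then $\fx\cap(V_b+\mathfrak i)=(\fx\cap V_b)+\mathfrak i$. Thus passing to $V/\mathfrak i$ lowers both $\dim V_b$ and $\dim(\fx\cap V_b)$ by $\dim(\mathfrak i\cap V_b)$. This gives the identification.

Let $\mathfrak i\subset\fx\cap\fy$ and $2\le a\le b$. Put $S=(\fx\cap V_b)+V_{a-1}$ and $T=(\fy\cap V_b)+V_{a-1}$. Then $\partial_{ab}(\fx,\fy)=\dim(S+T)-\dim S$, and in $V/\mathfrak i$ the same expression is formed with the images of $S$ and $T$. Both $S$ and $S+T$ meet $\mathfrak i$ in exactly $\mathfrak i\cap V_b$, so the difference of the dimensions is unchanged.

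(2) Fix $(\fu,\fx)$. The maps $f$ with $(\fu,\fx)\in X_f$ form the space $L(\fe/\fu,\fx)$. The trace pairing is perfect, so the functions $\xi\mapsto\chi(\tr(f\circ\xi))$ run exactly once through the characters of $L(\fx,\fe/\fu)$. This group has order $q^{l_1(m_2+\dots+m_t)}$, and (2) follows from the orthogonality of characters.

(3) Let $\fp=(\fu,\fx,\xi)$. By Lemma~\ref{lem:triples},
\[(A_\lambda\iota_f\varphi)(\fp)=\sum_{(\fv,\fy)}\varphi(\fv,\fy)\,\Sigma(\fv,\fy),\qquad\Sigma(\fv,\fy)=\sum_\eta\chi(\tr(f\circ\eta)).\]
Here $(\fv,\fy)\in X_f$ is subject to (i) and (ii), and $\eta$ is subject to (iii).

Condition (iii) depends only on $\bar\eta$. The map $\eta\mapsto\bar\eta$ from $L(\fy,\fe/\fv)$ to $L(\fz,U)$ is onto, and its kernel has dimension
\[\kappa=\sum_{b\ge2}\bigl(l_1m_b-(l_1-\lambda_{11})\alpha_{1b}\bigr).\]
The annihilator of this kernel in $L(\fe/\fv,\fy)$ is $L(U,\fz)$: the latter annihilates it and has the right dimension. Hence $\Sigma(\fv,\fy)=0$ unless $\fu+\fv\subset\ker f$ and $\im f\subset\fz$. As $(\fv,\fy)\in X_f$, these two inclusions are equivalent to $(\fu,\fx)\in X_f$. So both sides of (3) vanish at $\fp$ if $(\fu,\fx)\notin X_f$.

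Suppose that $(\fu,\fx)\in X_f$, and regard $f$ as an element of $L(U,\fz)$. Then $\tr(f\circ\eta)=\tr(f\circ\xi)-\tr(f\circ\zeta)$. Condition (iii) is invariant under $\zeta\mapsto-\zeta$, so Lemma~\ref{lem:flagsum}~(1) gives
\begin{align*}
\Sigma(\fv,\fy)&=q^\kappa\langle f,\fp\rangle\sum_{\zeta\text{ satisfying (iii)}}\chi(\tr(f\circ\zeta))\\
&=q^\kappa\langle f,\fp\rangle\prod_{b=2}^tq^{\alpha_{1b}(\lambda^{\leftarrow}_{1b}-\lambda_{11})}\sK_{\lambda_{1b}}(\alpha_{1b},\beta_{1b};\mu_{1b}).
\end{align*}
The total exponent of $q$ is
\[\sum_{b\ge2}\bigl(l_1(m_b-\alpha_{1b})+\alpha_{1b}\lambda^{\leftarrow}_{1b}\bigr)=\sum_{b\ge2}e_{1b}.\]
In particular $\Sigma(\fv,\fy)$ does not depend on $(\fv,\fy)$. By (1), the remaining sum $\sum\varphi(\fv,\fy)$ equals $((A_{\lambda_{11}}\otimes A_{\lambda'})\varphi)(\fu,\fx)$.

(4) The product $\langle f,\fp\rangle\overline{\langle f,\fq\rangle}$ equals $\chi(\tr(f\circ\zeta))$ if $f\in L(U,\fz)$, and is zero otherwise. Apply Lemmas~\ref{lem:triples} and~\ref{lem:flagsum}~(2), noting that $e^*_{1b}=\alpha_{1b}\mu^{\rightarrow}_{1b}$.
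\end{proof}

\section{Multivariate $P$- and $Q$-polynomial structures}\label{sec:poly}
We use the notion of Bannai, Kurihara, Zhao and Zhu, in the equivalent form given by \cite[Propositions~2.15 and~2.16]{BKZZ1}. Suppose that the relations of a commutative scheme are indexed by a subset of $\mathbb Z_{\ge0}^\ell$ which contains the unit vectors and is closed under decreasing coordinates. The scheme is \emph{$\ell$-variate $P$-polynomial} for a monomial order $\le$ if, for every unit vector $\lambda$ and every index $\nu$,
\begin{equation}\label{eq:criterion}
p^\rho_{\lambda\nu}\ne0\ \Longrightarrow\ \rho\le\lambda+\nu,\qquad\text{and}\qquad p^{\lambda+\nu}_{\lambda\nu}\ne0\ \text{ if $\lambda+\nu$ is an index.}
\end{equation}
The \emph{$Q$-polynomial} property is the same condition on the idempotents and the Krein numbers.

Call a cell $(a,b)$ \emph{active} if $l_am_b>0$. The elements of $\D$ vanish on the other cells, and $\D$ contains the unit vector of each active cell. List the cells so that $b-a$ is nondecreasing. Let $\le_P$ be the lexicographic or the graded lexicographic order for this list, and let $\le_Q$ be either of these orders for the reversed list.

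\begin{thm}\label{thm:poly}
Suppose that there are $\ell\ge1$ active cells. The association scheme on $\M(\mathbf m,\mathbf l)$ is $\ell$-variate $P$-polynomial on $\D$ for $\le_P$, and $\ell$-variate $Q$-polynomial on $\D$ for $\le_Q$.
\end{thm}

For the second assertion we regard \eqref{eq:Q} as a polynomial. Take indeterminates $y_{ab}$ for $(a,b)\in I$, and put $y_{a+1,a}=1$. To \emph{evaluate at $\lambda$} means to substitute $y_{ab}=q^{-|\lambda|_{ab}}$.

\begin{lem}\label{lem:F}
For every $\mu\in\mathbb Z_{\ge0}^I$ there is a polynomial $F_\mu$ with the following properties.
\begin{enumerate}
\item Its leading monomial for $\le_Q$ is $\prod y_{ab}^{\mu_{ab}}$. It involves only those $y_{cd}$ for which $(c,d)$ lies inside a cell $(a,b)$ with $\mu_{ab}>0$.
\item Its value at $\lambda\in\D$ is $Q_\mu(\lambda)$ if $\mu\in\D$, and is $0$ if $\mu\notin\D$.
\end{enumerate}
\end{lem}
\begin{proof}
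Let $\tilde\sK_k(\alpha,\beta;x)$ denote the sum in \eqref{eq:K}, for arbitrary integers $\alpha,\beta,x$. We have
\[q^{j\beta}\qbinom{\alpha-x}{j}=\prod_{i=0}^{j-1}\frac{q^{\alpha+\beta-x}-q^{\beta+i}}{q^j-q^i}.\]
So $\tilde\sK_k$ is a polynomial of total degree $k$ in $q^\alpha$, $q^\beta$ and $q^{\alpha+\beta-x}$, in which the $k$-th power of the last quantity has a nonzero coefficient. For $a<b$, the numbers $q^{\alpha_{ab}}$, $q^{\beta_{ab}}$ and $q^{\alpha_{ab}+\beta_{ab}-\lambda_{ab}}$ are, up to nonzero factors independent of $\lambda$, the values at $\lambda$ of
\[\frac{y_{a+1,b}}{y_{a+1,b-1}},\qquad\frac{y_{a,b-1}}{y_{a+1,b-1}},\qquad\frac{y_{ab}}{y_{a+1,b-1}}.\]
Hence $y_{a+1,b-1}^{\mu_{ab}}\tilde\sK_{\mu_{ab}}(\alpha_{ab},\beta_{ab};\lambda_{ab})$ is the value of a homogeneous polynomial $F_{ab}$ of degree $\mu_{ab}$ in $y_{ab}$, $y_{a+1,b}$, $y_{a,b-1}$ and $y_{a+1,b-1}$. The variable $y_{ab}$ is the largest of the four, so the leading monomial of $F_{ab}$ is $y_{ab}^{\mu_{ab}}$.

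If $\mu_{aa}\le\alpha_{aa}\wedge\beta_{aa}$, let $F_{aa}$ be the polynomial of degree $\mu_{aa}$ in $y_{aa}$ which represents $\sQ_{\mu_{aa}}(\alpha_{aa},\beta_{aa};\lambda_{aa})$ for $0\le\lambda_{aa}\le\alpha_{aa}\wedge\beta_{aa}$. Otherwise let $F_{aa}=\prod_{0\le i<\mu_{aa}}(y_{aa}-q^{-i})$. The product $F=\prod_{a\le b}F_{ab}$ satisfies (1).

Fix $\lambda\in\D$, and call a cell $(a,b)$ \emph{bad} if $\max\{\lambda_{ab},\mu_{ab}\}>\alpha_{ab}\wedge\beta_{ab}$. We claim that $F$ vanishes at $\lambda$ if there is a bad cell. Choose one with $b-a$ maximal. We have
\begin{align*}
\alpha_{ab}-\lambda_{ab}&=\alpha_{a-1,b}-\mu_{a-1,b}&&\text{if }a>1,\\
\beta_{ab}-\lambda_{ab}&=\beta_{a,b+1}-\mu_{a,b+1}&&\text{if }b<t,
\end{align*}
and the right sides are nonnegative by maximality. If $a=1$ or $b=t$, the corresponding left side is nonnegative because $\lambda\in\D$. Therefore
\[0\le\lambda_{ab}\le\alpha_{ab}\wedge\beta_{ab}<\mu_{ab}.\]
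It follows that $F_{ab}$ vanishes at $\lambda$, by its definition if $a=b$ and by Lemma~\ref{lem:ranksum} if $a<b$. This proves the claim.

If $\mu\notin\D$, then $\mu_{aa}>\alpha_{aa}\wedge\beta_{aa}$ for some $a$. So there is a bad cell for every $\lambda$, and we take $F_\mu=F$.

Let $\mu\in\D$. If there is a bad cell, then both $F$ and \eqref{eq:Q} vanish at $\lambda$. If there is none, each $\tilde\sK$ above equals the corresponding $\sK$. Moreover, $\sum_{a<b}e^*_{ab}$ differs by a number independent of $\lambda$ from
\[-\sum_{a<b}\lambda^{\downarrow}_{ab}\mu^{\rightarrow}_{ab}=-\sum_{a<d}\mu_{ad}\sum_{a<b<d}\lambda^{\downarrow}_{ab}=-\sum_{a<d}\mu_{ad}\,|\lambda|_{a+1,d-1},\]
where $|\lambda|_{a+1,a}=0$. Thus $\prod_{a<b}q^{e^*_{ab}}$ is a nonzero constant times the value of $\prod_{a<b}y_{a+1,b-1}^{\mu_{ab}}$. So a nonzero constant multiple of $F$ satisfies (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
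We verify \eqref{eq:criterion} for all $\lambda,\nu\in\D$. If $p^\rho_{\lambda\nu}\ne0$, the triangle inequality for $\partial_{ab}$ gives $|\rho|_{ab}\le|\lambda+\nu|_{ab}$ for every cell. The cell $(1,t)$ shows that the total degree of $\rho$ is at most that of $\lambda+\nu$. Suppose that $(a,b)$ is the first cell of the list at which $\rho$ and $\lambda+\nu$ differ. They agree at all other cells inside $(a,b)$, so $\rho_{ab}<\lambda_{ab}+\nu_{ab}$. Hence $\rho\le_P\lambda+\nu$.

If $\lambda+\nu\in\D$, split a matching $\theta$ of shape $\lambda+\nu$ into matchings $\theta_1$ and $\theta_2$ of shapes $\lambda$ and $\nu$. Then $1+\theta=(1+\theta_1)(1+\theta_2)$. By Proposition~\ref{prop:orbitals}, the points $\fp$, $(1+\theta_1)\fp$ and $(1+\theta)\fp$ show that $p^{\lambda+\nu}_{\lambda\nu}\ne0$.

By Lemma~\ref{lem:F}~(1), the $F_\rho$ with $\rho\in\mathbb Z_{\ge0}^I$ form a basis of the polynomial ring, and
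\[F_\lambda F_\nu=\sum_{\rho\le_Q\lambda+\nu}c_\rho F_\rho,\qquad c_{\lambda+\nu}\ne0.\]
Evaluating on $\D$ and using Lemma~\ref{lem:F}~(2), we see that the Krein numbers $q^\rho_{\lambda\nu}$ are the coefficients $c_\rho$ with $\rho\in\D$. This gives the $Q$-polynomial property.
\end{proof}

\section{Relations between orbits of flags and orbits of subspaces}\label{sec:flags}
Let $Y$ be the $G$-orbit of an arbitrary flag $\ff=(\ff_0\subset\dots\subset\ff_s)$, and let $H$ be the stabilizer of $\ff$ in $G$. Choose a basis $B$ adapted to both flags. Let $\sigma(v)$ and $\tau(v)$ be the levels of $v\in B$ with respect to $(\fe_a)$ and $(\ff_j)$. Then $M_{aj}$ is the number of $v\in B$ with $(\sigma(v),\tau(v))=(a,j)$. Write
\[w\prec v\quad\text{if}\quad\sigma(w)\le\sigma(v)\ \text{ and }\ \tau(w)>\tau(v).\]
Condition \eqref{eq:pattern} says that $B$ contains no chain $v_1\prec v_2\prec v_3$. Put
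\begin{gather*}
B_1=\{v\in B\mid w\prec v\text{ for some }w\in B\},\qquad B_2=B\setminus B_1,\\
\Gamma=\{(\sigma(w),\sigma(v))\mid w\prec v\}\subset I.
\end{gather*}
For complete flags satisfying \eqref{eq:pattern}, $\Gamma$ is essentially the skew shape attached to a $321$-avoiding permutation in \cite{BJS}.

Let $m_a$ and $l_a$ be the numbers of vectors with $\sigma=a$ in $B_1$ and $B_2$, respectively. We use the notation of Section~\ref{sec:main} for $X=\M(\mathbf m,\mathbf l)$. For $\nu\in\D$, let $\nu|_\Gamma$ be obtained by replacing the entries outside $\Gamma$ by zero. Put $\D_\Gamma=\{\nu\in\D\mid\nu=\nu|_\Gamma\}$.

\begin{thm}\label{thm:flags}
The following are equivalent.
\begin{enumerate}
\item The association scheme on $Y$ is commutative.
\item The association scheme on $Y$ is symmetric.
\item Condition \eqref{eq:pattern} holds.
\end{enumerate}
In this case its relations and its primitive idempotents are indexed by $\D_\Gamma$, and its eigenmatrices are
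\[\bar P_\lambda(\mu)=P_\lambda(\mu)\prod_{(a,b)\in I\setminus\Gamma}q^{-e_{ab}},\qquad\bar Q_\mu(\lambda)=Q_\mu(\lambda)\qquad(\lambda,\mu\in\D_\Gamma),\]
with $P$ and $Q$ given by \eqref{eq:P} and \eqref{eq:Q}. If $|Y|>1$, the scheme is $|\Gamma|$-variate $P$-polynomial for $\le_P$ and $|\Gamma|$-variate $Q$-polynomial for $\le_Q$.
\end{thm}
\begin{proof}
Clearly (2) implies (1). To see that (1) implies (3), suppose that $v_1\prec v_2\prec v_3$, and put $j=\tau(v_2)$. Let $S_1$ and $S_2$ be the relations on $Y$ of having the same $(j-1)$-st member and the same $j$-th member, respectively. Both are unions of orbitals.

Define $g_1,g_2\in G$ by $g_1v_2=v_2+v_1$ and $g_2v_3=v_3+v_2$, with the other vectors of $B$ fixed. Then $g_1$ stabilizes $\ff_{j-1}$ and $g_2$ stabilizes $\ff_j$. Hence $(\ff,g_1\ff)\in S_1$ and $(g_1\ff,g_1g_2\ff)\in S_2$. If the adjacency matrices of $S_1$ and $S_2$ commute, there is $\mathfrak g\in Y$ with $(\ff,\mathfrak g)\in S_2$ and $(\mathfrak g,g_1g_2\ff)\in S_1$. Then
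\[g_1g_2\ff_{j-1}=\mathfrak g_{j-1}\subset\mathfrak g_j=\ff_j.\]
This is impossible, since $v_3\in\ff_{j-1}$ and $g_1g_2v_3=v_1+v_2+v_3\notin\ff_j$.

Assume (3) for the rest of the proof. Then $w\prec v$ implies $w\in B_2$ and $v\in B_1$. So on each of $B_1$ and $B_2$, the level $\tau$ is a nondecreasing function of $\sigma$. We record three properties of $\Gamma$.
\begin{enumerate}
\item[(a)] For $w\in B_2$ and $v\in B_1$, we have $w\prec v$ if and only if $(\sigma(w),\sigma(v))\in\Gamma$.
\item[(b)] Every cell of $\Gamma$ is active, and every active cell inside it belongs to $\Gamma$.
\item[(c)] Every active diagonal cell belongs to $\Gamma$.
\end{enumerate}
The first two follow from the monotonicity of $\tau$. For (c), let $v\in B_1$ and $w\in B_2$ have $\sigma(v)=\sigma(w)$, and take $u\prec v$. Since $u\not\prec w$, we have $\tau(w)\ge\tau(u)>\tau(v)$.

\emph{The relations.} An element $g\in G$ lies in $H$ if and only if the coefficient of $w$ in $gv$ is zero whenever $w\prec v$. Hence $H$ contains the stabilizer of $\fp=\langle B_1\rangle$ in $G$, and
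\[\pi:X\to Y,\qquad g\fp\mapsto g\ff\]
is a well-defined equivariant surjection. Its fibers have a common size $h$.

Let $\theta$ be a matching of shape $\nu$. By (a), $1+\theta\in H$ if and only if $\nu|_\Gamma=0$. By Proposition~\ref{prop:orbitals}, a pair $(\fq,\fq')\in R_\nu$ therefore lies in a single fiber if and only if $\nu|_\Gamma=0$. In that case (b) gives $\fq_{ab}=\fq'_{ab}$ for all $(a,b)\in\Gamma$. So the spaces $\fq_{ab}$ with $(a,b)\in\Gamma$ depend only on $\pi(\fq)$. By (b) again, the numbers $|\nu|_{ab}$ with $(a,b)\in\Gamma$ determine $\nu|_\Gamma$. Thus for any $(\fq,\fq')\in R_\nu$, the array $\nu|_\Gamma$ depends only on $(\pi(\fq),\pi(\fq'))$.

Next write $\theta=\theta_1+\theta_2$, where $\theta_1$ has shape $\nu|_\Gamma$. Then $1+\theta=(1+\theta_1)(1+\theta_2)$ and $1+\theta_2\in H$. Since $G$ is transitive on $R_\nu$, it follows that
\begin{equation}\label{eq:lift}
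\text{if $(\fq,\fq')\in R_\nu$, then $(\fq,\fq'')\in R_{\nu|_\Gamma}$ for some $\fq''$ with $\pi(\fq'')=\pi(\fq')$.}
\end{equation}
Consequently the orbitals on $Y$ are the images $\bar R_\lambda$ of the $R_\lambda$ with $\lambda\in\D_\Gamma$, and the preimage of $\bar R_\lambda$ is the union of the $R_\nu$ with $\nu|_\Gamma=\lambda$. These orbitals are symmetric, which proves (2).

\emph{The second eigenmatrix.} Let $\mu\in\D_\Gamma$. By Lemma~\ref{lem:F} and (b), we have $Q_\mu(\nu)=Q_\mu(\nu|_\Gamma)$ for all $\nu\in\D$. Let $\bar A_\lambda$ be the adjacency matrix of $\bar R_\lambda$, and put
\[\bar E_\mu=|Y|^{-1}\sum_{\lambda\in\D_\Gamma}Q_\mu(\lambda)\bar A_\lambda.\]
Then $\bar E_\mu(\pi(\fq),\pi(\fq'))=hE_\mu(\fq,\fq')$. Hence the $\bar E_\mu$ are nonzero, mutually orthogonal idempotents. There are $|\D_\Gamma|$ of them, so they are the primitive idempotents. This gives $\bar Q$, and comparing traces gives $\rank\bar E_\mu=\rank E_\mu$.

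\emph{The first eigenmatrix.} Let $\bar k_\lambda$ be the valency of $\bar R_\lambda$. By \eqref{eq:PQ}, $\bar P_\lambda(\mu)=P_\lambda(\mu)\bar k_\lambda/k_\lambda$. By the description of the preimages,
\[h\bar k_\lambda=\sum_{\nu|_\Gamma=\lambda}k_\nu.\]
Write $k_\nu=P_\nu(0)=\prod k_{ab}(\nu)$, where $k_{ab}(\nu)$ is the factor of \eqref{eq:P} belonging to the cell $(a,b)$. This factor depends only on the entries of $\nu$ inside $(a,b)$, and it equals $1$ for an inactive cell.

If an active cell $(a,b)$ is not in $\Gamma$, then $a<b$ by (c). By (b), no cell above it in its column, or to its right in its row, is in $\Gamma$. We can therefore build all $\nu\in\D$ with $\nu|_\Gamma=\lambda$ by filling these cells in order of increasing $b-a$. The only restriction at $(a,b)$ is $0\le\nu_{ab}\le\alpha\wedge\beta$, where $\alpha=m_b-\nu^{\downarrow}_{ab}$ and $\beta=l_a-\nu^{\leftarrow}_{ab}$. Since $\sK_k(\alpha,\beta;0)$ counts the $\alpha\times\beta$ matrices of rank $k$,
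\[\sum_{\nu_{ab}}k_{ab}(\nu)=q^{l_a\nu^{\downarrow}_{ab}+\alpha\nu^{\leftarrow}_{ab}+\alpha\beta}=q^{l_am_b}.\]
Summing over the cells in the reverse order, we find that $h\bar k_\lambda$ is a constant multiple of $\prod_{(a,b)\in\Gamma}k_{ab}(\lambda)$. The case $\lambda=0$ shows that the constant is $h$. Thus
\[k_\lambda/\bar k_\lambda=\prod_{(a,b)\notin\Gamma}q^{e_{ab}},\]
where $e_{ab}$ is evaluated at $\mu=0$. For general $\mu\in\D_\Gamma$, the number $e_{ab}$ differs from this value by $-\mu^{\uparrow}_{ab}\lambda^{\leftarrow}_{ab}$. If this product is nonzero, then $(a,b)$ is active and lies inside a cell of $\Gamma$, so $(a,b)\in\Gamma$. This proves the formula for $\bar P$.

\emph{The polynomial structures.} Let $\lambda,\nu,\rho\in\D_\Gamma$. By \eqref{eq:lift}, a path of types $\lambda,\nu$ in $Y$ lifts to a path of the same types in $X$. Hence $\bar p^\rho_{\lambda\nu}\ne0$ if and only if $\rho=\tilde\rho|_\Gamma$ for some $\tilde\rho$ with $p^{\tilde\rho}_{\lambda\nu}\ne0$. Since $\tilde\rho|_\Gamma\le_P\tilde\rho$, condition \eqref{eq:criterion} passes from $X$ to $Y$. The Krein numbers of $Y$ are those of $X$ with indices in $\D_\Gamma$, because $Q_\mu(\nu)=\bar Q_\mu(\nu|_\Gamma)$. So the $Q$-polynomial property passes to $Y$ as well.
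\end{proof}

\appendix
\section{Some character sums}\label{sec:formulas}
Recall that $\tilde\sK_k(\alpha,\beta;x)$ is the sum in \eqref{eq:K} with no restriction on the parameters. The first lemma is due to Delsarte~\cite{Del3}. We include a proof because we need it for all $k\ge0$.

\begin{lem}\label{lem:ranksum}
Let $\dim Z=\alpha$ and $\dim U=\beta$, and let $f\in L(U,Z)$ have rank $x$. For every $k\ge0$,
\[\sum_{\zeta\in L(Z,U),\ \rank\zeta=k}\chi(\tr(f\circ\zeta))=\tilde\sK_k(\alpha,\beta;x).\]
In particular $\tilde\sK_k(\alpha,\beta;x)=0$ if $0\le x\le\alpha\wedge\beta<k$, and the left side always equals $\sK_k(\alpha,\beta;x)$.
\end{lem}
\begin{proof}
Denote the left side by $S_k$, and let $0\le j\le\alpha$. Sum $\chi(\tr(f\circ\zeta))$ over all pairs $(\mathfrak a,\zeta)$ in which $\mathfrak a\subset\ker\zeta$ has codimension $j$ in $Z$. For fixed $\mathfrak a$ the sum is $q^{j\beta}$ if $\im f\subset\mathfrak a$, and zero otherwise. Hence
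\[\sum_{k\le j}\qbinom{\alpha-k}{j-k}S_k=q^{j\beta}\qbinom{\alpha-x}{j}.\]
Gaussian inversion gives the assertion for $k\le\alpha$. If $k>\alpha$, then $S_k=0$, and every term of \eqref{eq:K} vanishes too: either $j>\alpha-x$, or $0\le\alpha-j<k-j$.
\end{proof}

Now let $0=Z_1\subset Z_2\subset\dots\subset Z_t=Z$ be a flag, and put $z_b=\dim(Z_b/Z_{b-1})$. The \emph{rank profile} of $\zeta\in L(Z,U)$ is $(\rank\zeta|_{Z_b}-\rank\zeta|_{Z_{b-1}})_{2\le b\le t}$. As before, the type of $f\in L(U,Z)$ is the type of $\im f$. Sums of the following kind are studied in \cite{Thi} and, for complete flags, in \cite{GR}.

\begin{lem}\label{lem:flagsum}
Let $\mathbf i=(i_2,\dots,i_t)$ and $\mathbf r=(r_2,\dots,r_t)$ be tuples of nonnegative integers, and put $\gamma_b=\dim U-\sum_{c<b}i_c-\sum_{d>b}r_d$.
\begin{enumerate}
\item If $f$ has type $\mathbf r$, then, summing over all $\zeta$ of rank profile $\mathbf i$,
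\[\sum_\zeta\chi(\tr(f\circ\zeta))=\prod_{b=2}^tq^{z_b\sum_{c<b}i_c}\,\sK_{i_b}(z_b,\gamma_b;r_b).\]
\item If $\zeta$ has rank profile $\mathbf i$, then, summing over all $f$ of type $\mathbf r$,
\[\sum_f\chi(\tr(f\circ\zeta))=\prod_{b=2}^tq^{z_b\sum_{d>b}r_d}\,\sK_{r_b}(z_b,\gamma_b;i_b).\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) We use induction on $t$. For $t=1$ both sides equal $1$. For $t\ge2$ write $Z=Z_{t-1}\oplus T$. Let $f_0,f_1$ be the components of $f$ in $Z_{t-1}$ and $T$, and let $\zeta_0,\zeta_1$ be the restrictions of $\zeta$ to these spaces. Then $\rank f_1=r_t$ and
\[\tr(f\circ\zeta)=\tr(f_0\circ\zeta_0)+\tr(f_1\circ\zeta_1).\]

Fix $\zeta_0$ of rank profile $(i_2,\dots,i_{t-1})$, and put $n=\rank\zeta_0=\sum_{c<t}i_c$. The condition on $\zeta_1$ is that the induced map $T\to U/\im\zeta_0$ has rank $i_t$. It is invariant under adding elements of $L(T,\im\zeta_0)$. So the sum of $\chi(\tr(f_1\circ\zeta_1))$ over $\zeta_1$ vanishes unless $\im\zeta_0\subset\ker f_1$. In that case Lemma~\ref{lem:ranksum} shows that it equals $q^{z_tn}\sK_{i_t}(z_t,\dim U-n;r_t)$, which is the factor with $b=t$.

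It remains to sum $\chi(\tr(f_0\circ\zeta_0))$ over the maps $\zeta_0\in L(Z_{t-1},\ker f_1)$ of the given rank profile. The space $\ker f_1$ has dimension $\dim U-r_t$. Its image under $f_0$ is $\im f\cap Z_{t-1}$, which has type $(r_2,\dots,r_{t-1})$. The induction hypothesis gives the other factors.

(2) Give $Z^*$ the flag formed by the annihilators $Z_b^\perp$. The transposes $f^*:Z^*\to U^*$ and $\zeta^*:U^*\to Z^*$ satisfy
\[\rank f^*|_{Z_b^\perp}=\sum_{d>b}r_d,\qquad\dim(\im\zeta^*\cap Z_b^\perp)=\sum_{d>b}i_d.\]
Thus $f^*$ has rank profile $(r_t,\dots,r_2)$ and $\zeta^*$ has type $(i_t,\dots,i_2)$. Apply (1) to these maps.
\end{proof}

\end{document}
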